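# Sauer's lemma for small traces: the second term of the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_k(m)$ be the largest number of traces on $m$ points that forces a set system on $n$ points to have $O(n^k)$ members. Bukh and Goaoc showed that $(2^{k+1}-k-1)m-t_k(m)$ lies between about $-2^{k+1}$ and $16^k$. We improve both bounds and show that this difference is $\Theta(k2^k)$, uniformly for all $m>k\ge1$. For $m\ge C2^k$ it lies between $(1-o(1))k2^k$ and $(2+o(1))k2^k$ as $k\to\infty$. For arbitrary real growth exponents we reduce the known error term from order $\sqrt m$ to order $\log m$.

## 1. Introduction

For $\mathcal F\subseteq 2^{[n]}$, the *shatter function* $f_{\mathcal F}(m)$ is the largest number of traces $S\cap A$, $S\in\mathcal F$, on a set $A$ of at most $m$ elements. For integers $m>k\ge1$, let $t_k(m)$ be the largest integer $t$ such that $f_{\mathcal F}(m)\le t$ implies $|\mathcal F|=O_{k,m}(n^k)$. Logarithms are to base 2, and
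$$s_k=2^{k+1}-k-1 .$$

**Previous results.** Generalizing Sauer's lemma, Cheong, Goaoc and Nicaud [4] proved
$$t_k(m)\ge 2^k(m-k+1)-1 .$$
The best general bounds I know of are due to Bukh and Goaoc [3, Theorem 1]:
$$s_km-2^{4k}<t_k(m)\le s_km+s_k-1. \tag{1}$$

**New results.** The main theorem determines the order of the second term.

**Theorem 1.** There is an absolute constant $C$ such that for all $m>k\ge1$,
$$s_km-Ck2^k\;\le\; t_k(m)\;\le\; s_km-(k-1)2^k-1 .$$
If $m\ge C2^k$, then moreover
$$t_k(m)\ge s_km-\bigl(2k+C\log(k+1)\bigr)2^k .$$

In particular $t_k(m)\sim s_km$ as soon as $m/k\to\infty$. The bounds (1) give this only when $m/8^k\to\infty$. The factor $2$ between the two coefficients of $k2^k$ remains open.

We also give a short proof of an explicit bound, which improves the lower bound in (1) for every $k$.

**Theorem 2.** For all $m>k\ge1$, $\;t_k(m)\ge s_k\left(m+1-\binom{k+1}2\right)-1$.

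For example, $5m-11\le t_2(m)\le 5m-5$, whereas (1) gives $5m-255\le t_2(m)\le5m+4$.

Finally we treat real exponents. For real $s>1$ put
$$\rho(s)=\sum_{j=0}^{\lfloor\log s\rfloor}\frac{s-2^j}{s-1},$$
so that $\rho(s_k)=k$. For $s\ge2$, Bukh and Goaoc constructed families of size $\Omega_{s,m}(n^{\rho(s)})$ with $f_{\mathcal F}(m)\le sm+s-1$ [3, Lemma 4]. They proved $|\mathcal F|=O_{s,m}(n^{\rho(s)})$ when $m\ge s^3$ and $f_{\mathcal F}(m)<sm-10s\sqrt{m\log s}$ [3, Corollary 3]. For rational $s$ they also obtained an error term independent of $m$ but linear in the denominator of $s$.

**Theorem 3.** There is an absolute constant $C_0$ such that for all real $s>1$ and integers $m\ge2$,
$$f_{\mathcal F}(m)\le sm-C_0s^2\log m\quad\Longrightarrow\quad|\mathcal F|=O_{s,m}(n^{\rho(s)}).$$

**Sources of ideas.** The construction in Section 3 modifies the random complex of [3]. The idea of taking unions of many rooted structures with common roots comes from Bukh and Conlon [2] and from [3]. We keep track of these unions with a predimension in the style of Hrushovski [6]. Repeated doubling with logarithmic total loss was used for the Brown–Erdős–Sós problem by Janzer, Methuku, Milojević and Sudakov [7]. The only outside result needed is the compression lemma below.

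## 2. Preliminaries

A *complex* is a family closed under taking subsets, and its members are *faces*. Alon [1] and Frankl [5] proved that for every $\mathcal F$ there is a complex $\mathcal K$ on the same ground set with $|\mathcal K|=|\mathcal F|$ and $f_{\mathcal K}\le f_{\mathcal F}$. So we work with complexes. Let $w(A)$ be the number of faces contained in $A$, including the empty face. This is the number of traces on $A$. We write $A+v$ for $A\cup\{v\}$, and $x_+=\max(x,0)$.

The link $\mathcal K_v=\{S\setminus\{v\}:v\in S\in\mathcal K\}$ of a vertex satisfies $2f_{\mathcal K_v}(m-1)\le f_{\mathcal K}(m)$. Also $|\mathcal K|\le1+\sum_v|\mathcal K_v|$. As in the induction of [4], this gives
$$t_k(m)\ge2^{k-\ell}\,t_\ell(m-k+\ell)\qquad(1\le \ell\le k).\tag{2}$$

Suppose that $f_{\mathcal K}(m)<2^{k+1}(m-k)$. Then no face of size $k+1$ has $m-k-1$ one-vertex extensions, so each such face lies in at most $2^m$ faces. If $T$ is the number of faces of size $k+1$, it follows that
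$$|\mathcal K|\le (n+1)^k+2^mT.\tag{3}$$

We argue along sequences of complexes with $n\to\infty$, passing to subsequences freely. The notation $X\gtrsim Y$ means that $X\ge cY$ for large $n$, with $c>0$ independent of $n$. **The constant in $O(\cdot)$ without subscripts is always absolute.**

## 3. The upper bound in Theorem 1

Put
$$E=\sum_{i=2}^{k+1}\binom{k+1}{i}(m-i+1)=(m+1)(s_k-1)-(k+1)(2^k-1).$$
For $2\le i\le k+1$, select each $i$-subset of $[n]$ independently with probability $n^{-\alpha_i}$, where $\alpha_i=(m-i+1)/(E+1)$. Call a $(k+1)$-set $S$ *full* if all its subsets of size at least 2 are selected. This has probability $n^{-E/(E+1)}$.

An *obstruction* for $S$ is a family of $E+1$ selected sets that lie in a common $m$-set $A$ and have a largest member contained in $S$. Suppose this largest member has size $j$. Then $|A\cap S|\ge j$, so there are $O_m(n^{m-j})$ candidate families.

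The exponents $\alpha_i$ of the members of a candidate sum to at least $m-j+1$. The members contained in $S$ contribute at most $E/(E+1)$ to this sum. So, given that $S$ is full, the candidate is selected with probability at most $n^{-(m-j)-1/(E+1)}$. Hence a full set has an obstruction with probability $o(1)$.

Some outcome therefore has $\gtrsim n^{k+1/(E+1)}$ full sets without an obstruction. Let $\mathcal K$ consist of these sets and their subsets. No $m$-set contains $E+1$ faces of size at least 2, since these faces would obstruct one of the generating sets. Thus $f_{\mathcal K}(m)\le E+m+1$, and
$$t_k(m)\le E+m=s_km-(k-1)2^k-1.\qquad\square$$

## 4. Nested link graphs and the proof of Theorem 2

**Lemma 4.** Let $\mathcal K\subseteq2^{[n]}$ have $T\ge1$ faces of size $k+1$. There are faces $F_0\subset\dots\subset F_k$ with $|F_i|=i$, nonempty sets $V_0\supseteq\dots\supseteq V_k$, and integers $n=n_0\ge\dots\ge n_k$ such that:

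1. $|V_i|\le n_i$ and $|V_k|=n_k$.
2. $V_i\cap F_i=\emptyset$, and $F_i+v\in\mathcal K$ for all $v\in V_i$.
3. For $i<k$, the graph $G_i$ on $V_i$ whose edges are the pairs $e$ with $F_i\cup e\in\mathcal K$ has minimum degree $n_{i+1}$.
4. $n_0n_1\cdots n_k\ge T$.

*Proof.* Start with $F_0=\emptyset$ and $U_0=[n]$. Given $F_i$ and $U_i$, let $n_i=|U_i|$, and let $T_i$ count the $(k+1-i)$-sets $S\subseteq U_i$ with $F_i\cup S\in\mathcal K$.

For $i<k$, repeatedly delete from $U_i$ a vertex lying in fewer than $T_i/n_i$ of the surviving sets $S$. Fewer than $T_i$ sets are destroyed, so a nonempty set $V_i$ remains. Choose a vertex $v$ of minimum degree in $G_i$. Put $F_{i+1}=F_i+v$, and let $U_{i+1}$ be the neighbourhood of $v$ in $G_i$. Then $T_{i+1}\ge T_i/n_i$.

Finally put $V_k=U_k$, and note that $T_k=n_k$. $\square$

Write $p_i=n_{i+1}/n_i$. If $T/n^k\to\infty$, then every $n_i\to\infty$.

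**Proof of Theorem 2.** We may assume $m\ge\binom{k+1}2$. Suppose that $f_{\mathcal K}(m)<s_k\bigl(m+1-\binom{k+1}2\bigr)$ and $|\mathcal K|/n^k\to\infty$. Since $s_k\bigl(m+1-\binom{k+1}2\bigr)\le 2^{k+1}(m-k)$, (3) gives $T/n^k\to\infty$. Apply Lemma 4, and start with $R=F_k$ and $Z=V_k$.

For any $i<k$ we have $Z\subseteq V_i$. By averaging, some $c\in V_i\setminus R$ is adjacent in $G_i$ to $\gtrsim p_i|Z|$ vertices of $Z$. Add $c$ to $R$ and replace $Z$ by these vertices. Each remaining $z$ gains the $2^i$ faces $S\cup\{z,c\}$ with $S\subseteq F_i$.

Do this $k-1-i$ times for each $i<k$. At the end $|R|=\binom{k+1}2$ and
$$|Z|\gtrsim n_k\prod_{i<k}p_i^{k-1-i}=\frac{n_0\cdots n_k}{n^k}\to\infty .$$
Each $z\in Z$ lies in at least $2^k+\sum_{i<k}(k-1-i)2^i=s_k$ faces inside $R+z$. Removing $z$ from these faces shows that $w(R)\ge s_k$. So $R$ together with $m-|R|$ vertices of $Z$ spans at least $s_k(m+1-|R|)$ faces, a contradiction. $\square$

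## 5. Witnesses and doubling

The last proof loses about $s_k$ faces for each vertex of $R$. To lose less, we replace the vertices $z$ by sets that contribute $s_k$ faces per vertex on average. We also build most of $R$ from vertices that contribute nearly that many.

### 5.1 Bookkeeping

Fix a real *slope* $s>0$ and put $\delta(A)=s|A|-w(A)$. Throughout this section, $F$ is a set with $|F|<m$, and the *budget* $B$ is a number such that
$$\delta(A)>\delta(F)+B\quad\text{for every $m$-set }A\supseteq F.\tag{4}$$
For vertex sets $W,R$ define
$$d(W|R)=\max_{J\supseteq R}\bigl(\delta(J\cup W)-\delta(J)\bigr).$$
Let $d^*(W|R)$ be the least $b$ such that, in some ordering of $W$, every initial segment $P$ has $d(P|R)\le b$. Then $0\le d\le d^*$, and neither quantity increases when $R$ is enlarged. Adding $W$ first and $W'$ second gives
$$\begin{aligned}
d(W\cup W'|R)&\le d(W|R)+d(W'|R\cup W),\\
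d^*(W\cup W'|R)&\le\max\{d^*(W|R),\ d(W|R)+d^*(W'|R\cup W)\}.
\end{aligned}\tag{5}$$

**Lemma 5.** Let $R\supseteq F$, $d^*(R|F)\le b$, and $d^*(W_j|R)\le b'$ for all $j$, where $b+b'\le B$. Then $|R\cup W_j|<m$ for each $j$. If also $d(W_j|R)=0$ for all $j$, then $|R\cup\bigcup_jW_j|<m$.

*Proof.* By (5), the set $X$ in question has $d^*(X|F)\le B$. If $|X|\ge m$, then some initial segment $P$ of the corresponding ordering has $|F\cup P|=m$. This contradicts (4). $\square$

An *$x$-witness for $z$ over $R$* is a set $W\ni z$ with
$$d(W|R)\le x\qquad\text{and}\qquad d(W|R+z)=0.$$
It remains an $x$-witness when $R$ is enlarged. If $x\ge0$ and $z$ lies in at least $s-x$ faces inside $R+z$, then $\{z\}$ is an $x$-witness.

A graph has *strength* $u=2^i$ if there is an $i$-set $F'\subseteq F$, disjoint from its vertex set, with $F'\cup e\in\mathcal K$ for every edge $e$.

**Lemma 6 (gluing).** Let $R\supseteq F$, and let $W$ be a $y$-witness for $v$ over $R$. Let $z_1,\dots,z_h\notin R\cup W$ be distinct neighbours of $v$ in a graph of strength $u$.

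(a) $W$ is a $(y-u)_+$-witness for $v$ over $R+z_1$.

(b) Suppose that each $z_j$ has an $x_j$-witness $W_j$ over $R$, with $x_j\le u$ and $v\notin R\cup W_j$. Then $W\cup\bigcup_jW_j$ is a $\bigl(y+\sum_j(x_j-u)\bigr)_+$-witness for $v$ over $R$.

*Proof.* Let $J\supseteq R\cup\{z_1,\dots,z_h\}$ with $v\notin J$, and put $J^-=J\setminus\{z_1,\dots,z_h\}\supseteq R$. Adding $W$ to $J$ adds the same vertices as adding it to $J^-$. It creates all the faces created in the latter case, and also the $hu$ faces $S\cup\{v,z_j\}$ with $S\subseteq F'$. Hence
$$\delta(J\cup W)-\delta(J)\le y-hu.\tag{6}$$
If instead $J\supseteq R+v$, the left side is at most $0$. Taking $h=1$ proves (a).

For (b), part (a) gives $d(W_j|R+v)=0$. By (5), the union has $d(\,\cdot\,|R+v)=0$. Now let $J\supseteq R$ with $v\notin J$. Adding the sets $W_j$ raises $\delta$ by at most $\sum x_j$ and does not add $v$. By (6), adding $W$ then raises $\delta$ by at most $y-hu$. $\square$

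### 5.2 States, frames and moves

A *state* of *weight* $x$ and *cost* $b$ is a pair $(R,Z)$ of vertex sets such that:

- $R\supseteq F$ and $d^*(R|F)\le b$;
- every $z\in Z$ has an $x$-witness $W_z$ over $R$ with $d^*(W_z|R)\le b$.

Its *size* is $|Z|$.

A *frame* of cost $b$ with parameters $(N,p,u,y)$, where $0<p\le1$ and $u<y\le s$, consists of a graph $H$ and a set $R_0\supseteq F$ such that:

- $H$ has strength $u$, at most $N$ vertices, and minimum degree $\gtrsim pN$, where $pN\to\infty$;
- $d^*(R_0|F)\le b$, and $d(\{v\}|R_0)\le y$ for every $v\in V(H)$.

A state is *in* the frame if $R\supseteq R_0$ and $Z\subseteq V(H)$. The *gain* of the frame and the *surplus* of a state in it are
$$\Pi=Np^{y/u},\qquad \Sigma=|Z|\,p^{x/u}.$$

Weights, costs, $u$ and $y$ do not depend on $n$. We require every cost to lie in $[2s,B/3]$. **Each statement below that produces a state or frame assumes that the stated cost is at most $B/3$.** Costs never decrease, so in applications it suffices to check the final cost.

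By Lemma 5, we always have $|R\cup W_z|<m$. Our contradictions will come from two facts, the second also by Lemma 5:
$$\Sigma\le|Z|\le n,\qquad\text{and a state of weight $0$ has size less than }m.\tag{7}$$

Every frame of cost $b$ has an *initial state* $(R_0+c,N_H(c))$, where $c\in V(H)\setminus R_0$. By Lemma 6(a), it has weight $y-u$, cost $b+y$ and surplus $\gtrsim\Pi$.

**Lemma 7 (moves).** Given a state of weight $x$, cost $b$ and surplus $\Sigma$ in a frame, the following states exist in the same frame.

**(M1)** If $x\ge u$: a state of weight $x-u$, cost $b+y$ and surplus $\gtrsim\Sigma$. It uses a subset of $Z$ of size $\gtrsim p|Z|$.

**(M2)** If $x\le u$ and $|Z|\to\infty$: a state of weight $x+y-u$, cost $b$ and surplus $\gtrsim\Sigma\Pi$.

**(M3)** Suppose that $x\ge u$ and $p|Z|\to\infty$. Let $\ell\ge0$ be an integer with
$$x':=x-u+\ell(y-u)\le u,\qquad x'':=2x'+y-2u\ge0 .$$
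Then there is a state of weight $x''$, cost $b+2y$ and surplus $\gtrsim\Sigma^2\Pi^{2\ell+1}$.

*Proof.* Call $(z,v)$ *good* if $z\in Z$, $zv\in E(H)$ and $v\notin R\cup W_z$. There are $\gtrsim pN|Z|$ good pairs.

(M1) Some $v$ is in $\gtrsim p|Z|$ good pairs. Add it to $R$, keep the corresponding vertices $z$, and apply Lemma 6(a).

For the other two moves, first discard the fewer than $m$ vertices of $Z\cap R$.

(M2) For a good pair, Lemma 6(b) shows that $W_z+v$ is an $(x+y-u)$-witness for $v$. It has $d^*(W_z+v|R)\le\max(b,x+y)=b$. By Lemma 5 over $R+v$, each $v$ is in fewer than $m$ good pairs. So $\gtrsim pN|Z|$ vertices $v$ receive a witness, which gives the stated surplus.

(M3) Since $p|Z|\to\infty$, convexity gives $\gtrsim N(p|Z|)^2$ triples $(v,z_1,z_2)$ with $z_1\ne z_2$ and both pairs $(z_j,v)$ good. Extend each triple by two paths in $H$, each with $\ell+1$ edges, starting at $z_1$ and $z_2$. Choose all new vertices distinct and outside $R\cup W_{z_1}\cup W_{z_2}\cup\{v\}$. There are $\gtrsim(pN)^{2\ell+2}$ extensions. Fixing the most popular pair $(c_1,c_2)$ of last vertices leaves
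$$\gtrsim|Z|^2N^{2\ell+1}p^{2\ell+4}\tag{8}$$
configurations. Put $R'=R+c_1+c_2$, so that $d^*(R'|F)\le b+2y$.

Write the $j$th path as $c_j,v_1,\dots,v_\ell,z_j$. By Lemma 6(a), followed by repeated use of Lemma 6(b), the set $\{v_1,\dots,v_h\}$ is an $h(y-u)$-witness for $v_h$ over $R'$. Here $h(y-u)\le x'\le u$. One more application shows that
$$W'_j=\{v_1,\dots,v_\ell\}\cup W_{z_j}$$
is an $x'$-witness for $z_j$ over $R'$; when $\ell=0$ this is Lemma 6(a). By (5), $d^*(W'_j|R')\le b+u$.

Lemma 6(b) now shows that $W'_1\cup W'_2\cup\{v\}$ is an $x''$-witness for $v$ over $R'$. By (5) it has $d^*\le b+2u$. For fixed $v$, Lemma 5 over $R'+v$ shows that all these witnesses together contain fewer than $m$ vertices. So each $v$ occurs in at most $m^{2\ell+2}$ configurations, and (8) also bounds the number of distinct $v$ from below, up to a constant. Multiplying (8) by $p^{x''/u}$ gives $\Sigma^2\Pi^{2\ell+1}$. $\square$

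**Lemma 8 (amplification).** Suppose a frame of cost $b$ has $\Pi\to\infty$. For every integer $j\ge1$, it contains a state of weight in $(u,2u]$, surplus $\gtrsim\Pi^{2^j}$ and cost $b+O(jy^2/u)$.

*Proof.* Begin with the initial state. Any weight in $[0,y]$ can be brought into $(u,2u]$. First apply (M2) until the weight exceeds $u$, which costs nothing. Then apply (M1) at most $y/u$ times.

Now apply (M3) with the largest $\ell$ for which $x'\le u$. Maximality gives $x'+y-u>u$, so $0<x''\le y$. Repeat this procedure $j$ times, and bring the final weight into $(u,2u]$.

All surpluses tend to infinity. Since $|Z|\ge\Sigma$, and $p|Z|\ge\Sigma$ when $x\ge u$, all the moves are allowed. $\square$

**Lemma 9 (prescribing the weight).** Suppose a frame has an integer $y\in[3u,4u)$, and $u$ divides $2^k$. Suppose it contains a state of integer weight $x\in(u,y]$, cost $b$ and surplus $\Sigma$. Put $\Gamma=\Sigma\min(1,\Pi)^2$, and assume that
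$$p^{-1/u}\,\Gamma^{2^j}\to\infty\qquad(0\le j\le k).$$
Then for every integer $h$, the frame contains a state of surplus $\gtrsim\Gamma^{2^k}$ and cost $b+O(ku)$ whose weight is the residue of $hy$ modulo $u$ in $[0,u)$.

*Proof.* Perform $k$ rounds. In each round, use (M1) to reduce the weight into $(u,2u]$, and apply (M3) with $\ell=0$. Then, optionally, reduce the weight into $(0,u]$ and apply (M2). Since $y\ge3u$, the round ends with weight in $(u,y]$. It costs $O(u)$.

Let $\Sigma_j$ be the surplus after round $j$. By induction, $\Sigma_j\min(1,\Pi)^2\gtrsim\Gamma^{2^j}$. The weight is at least $u+1$ before (M3), and at least $1$ before (M2). So the displayed assumption gives $p|Z|\to\infty$ and $|Z|\to\infty$ respectively, as these moves require.

Modulo $u$, a round maps $x$ to $2x+y$ or to $2x+2y$, as we choose. After $k$ rounds we can therefore reach $2^kx+h'y$ for any integer $h'\in[2^k-1,2^{k+1}-2]$. Choose $h'\equiv h\pmod{2^k}$ and finish with (M1). $\square$

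## 6. Proof of Theorem 3

We may assume that $\mathcal K$ is nonempty, so the hypothesis forces $m\ge C_0s$. We use induction on $\lceil\log s\rceil$.

If $s\le2+1/m$, then $f_{\mathcal K}(m)<2m$. Every vertex then has at most $m-2$ neighbours in the graph of 2-element faces, so $|\mathcal K|=O_m(n)$.

Let $s>2+1/m$, and put $\theta=(s-2)/(s-1)$. We claim that when the number $n$ of vertices is large, this graph has a vertex of degree less than $n^\theta$.

Suppose not. Use Section 5 with slope $s'=s-1/m$, base set $F=\emptyset$ and budget $B=C_0s^2\log m-1$. The graph is a frame of cost $2s'$ with parameters $(n,\,n^{-1/(s-1)},\,1,\,s'-1)$. Its gain is $n^{1/(m(s-1))}$. Apply Lemma 8 with $j=\lceil\log(ms)\rceil=O(\log m)$. The cost is $O(s^2\log m)$, which is at most $B/3$ when $C_0$ is large. The resulting surplus exceeds $n$, contradicting (7). This proves the claim.

The link of such a vertex $v$ has fewer than $n^\theta$ vertices, and
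$$f_{\mathcal K_v}(m-1)\le\tfrac12f_{\mathcal K}(m)\le\tfrac s2(m-1)-C_0\left(\tfrac s2\right)^2\log(m-1).$$
By induction, $v$ lies in $O_{s,m}(n^{\theta\rho(s/2)})$ faces. Delete $v$ and repeat. Since $\rho(s)=1+\theta\rho(s/2)$, the theorem follows. $\square$

## 7. The lower bounds in Theorem 1

**Proposition 10.** There is an absolute constant $C_1$ with the following property. If $k\ge C_1$, $m\ge C_12^k$ and $f_{\mathcal K}(m)\le s_k(m-k-C_1\log k)$, then $|\mathcal K|=O_{k,m}(n^k)$.

Take $C_1$ large and suppose the conclusion fails. By (3), $T/n^k\to\infty$ along a sequence of complexes. Apply Lemma 4 and put $F=F_k$. For any slope $s$, condition (4) holds with
$$B=(s-s_k)(m-k)+C_1s_k\log k.\tag{9}$$
All slopes used below lie between $0.9s_k$ and $2s_k$. Each $G_j$ is then a frame of cost $2s$, with $R_0=F$, parameters $(n_j,p_j,2^j,s-2^j)$, and gain
$$\Pi_j(s)=n_j\,p_j^{\,s/2^j-1}.$$

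### 7.1 Frames with cheap moves

A move in $G_j$ can cost about $s$. The next lemma finds a frame with the same gain in which a move costs only $O(2^j)$.

**Lemma 11.** Let $u=2^j\le s/5$ and $p=p_j$, and assume $\Pi_j(s)/p\to\infty$. Let $(R,Z)$ be a state of weight $x$ and cost $b$, with $Z\subseteq V_j$ and $p|Z|\to\infty$.

(a) There is a frame $H\subseteq G_j$ of gain $\Pi_j(s)$ and cost $O(b+sx/u)$. Its parameters $(N,p,u,y)$ satisfy $3u\le y<4u$ and $y\equiv s\pmod u$.

(b) If $u<x\le2u$, this frame contains a state of weight $x+y-3u\in(u,y]$, cost $O(b)$ and surplus $\gtrsim|Z|p^{x/u}\,\Pi_j(s)$.

*Proof.* Choose the integer $a\ge1$ with $y=s-(a+1)u\in[3u,4u)$, and put $N=n_jp^a$. Then $Np^{y/u}=\Pi_j(s)$ and $p^2N\ge\Pi_j(s)/p\to\infty$.

We use the counting argument of Kővári, Sós and Turán [8]. Let $X\subseteq V_j$ with $p|X|\to\infty$. Call $v\in V_j$ *rich* if it has at least $p|X|/2$ neighbours in $X$. The degrees into $X$ of the rich vertices sum to at least $pn_j|X|/2$. So there are $\gtrsim n_j(p|X|)^a$ pairs consisting of a rich vertex and an $a$-set of its neighbours in $X$. Hence some $a$-subset of $X$ has $\gtrsim N$ rich common neighbours.

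(a) Apply this with $X=Z$. We obtain an $a$-set $A\subseteq Z$ and a set $U$ of rich common neighbours with $N\lesssim|U|\le N/2$. Apply it again with $X=U$, obtaining $A'\subseteq U$ and $U'$ in the same way. Put
$$R_0=R\cup\bigcup_{z\in A}W_z\cup A'.$$
Each $v\in U$ lies in at least $(a+1)u=s-y$ faces inside $F_j\cup A\cup\{v\}$. The same holds for $U'$ with $A'$ in place of $A$. Thus $d(\{v\}|R_0)\le y$ on $U\cup U'$. By (5),
$$d^*(R_0|F)\le2b+a(x+y)=O(b+sx/u).$$

There are $\gtrsim pN^2$ edges of $G_j$ with one end in $U$ and the other in $U'$. This remains true after deleting the fewer than $m$ vertices of $R_0$. Let $H$ be a subgraph formed by these edges with minimum degree $\gtrsim pN$.

(b) Every edge of $H$ meets $U$, so some $c\in V(H)$ has its whole neighbourhood $Y=N_H(c)$ inside $U$. Consider the edges $vz$ of $G_j$ with $v\in Y$, $z\in Z\setminus(R_0+c)$ and $v\notin W_z$. There are $\gtrsim p|Y||Z|$ such pairs $(v,z)$. Indeed, the vertices of $Y$ are rich for $Z$, and the last condition excludes at most $m|Z|=o(p|Y||Z|)$ pairs.

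For each pair, $z$ has $\gtrsim pn_j$ neighbours $c'\notin R_0\cup W_z\cup\{v,c\}$ in $G_j$. Fix a vertex $c'$ that serves $\gtrsim p^2|Y||Z|\gtrsim p^3N|Z|$ pairs.

Over $R'=R_0+c+c'$, Lemma 6(a) makes $\{v\}$ a $(y-u)$-witness and $W_z$ an $(x-u)$-witness. By Lemma 6(b), $W_z+v$ is an $(x+y-3u)$-witness for $v$. The cost is $O(b)$ by (5). By Lemma 5 over $R'+v$, each $v$ occurs in fewer than $m$ pairs. The new state therefore has size $\gtrsim p^3N|Z|$, which gives the stated surplus. $\square$

### 7.2 Comparing the levels

Put $q=n^{1/(s_k-1)}$. For $j<k$ put $\lambda_j=s_k/2^j-1$, so that $\lambda_j\ge s_k/2^{j+1}\ge1$. Define real numbers $\nu_j,\tau_j,g_j$, depending on $n$, by
$$n_j=q^{s_k-2^j+\nu_j},\qquad p_j=q^{-2^j+\tau_j},\qquad \Pi_j(s_k)=q^{\lambda_jg_j}.$$
Then $\nu_0=0$, $\tau_j=\nu_{j+1}-\nu_j$, and
$$\nu_{j+1}=(1-1/\lambda_j)\nu_j+g_j.\tag{10}$$
Since $\sum_{j=0}^k(s_k-2^j)=k(s_k-1)$, Lemma 4 gives $q^{\sum\nu_j}\ge T/n^k\to\infty$.

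Let $g=g_i=\max_jg_j$, where $i$ is fixed after passing to a subsequence. By (10), each $\nu_j$ is a combination of the $g_l$ with coefficients in $[0,1]$. Moreover $\sum_j\nu_j=\sum_l c_lg_l$ with $1\le c_l\le k$. This sum is positive, and its positive terms total at most $k^2g$. So the negative $g_l$ have total absolute value at most $k^2g$. Consequently
$$q^g\to\infty,\qquad|g_j|,|\nu_j|\le k^2g,\qquad|\tau_j|\le2k^2g.\tag{11}$$
From $p_i\le1$ and $n_i\le n$ we get $g=\tau_i+\nu_i/\lambda_i\le2^{i+1}$. From $\Pi_i(s_k)\ge1$ we get $p_i\ge q^{-2^{i+1}}$.

We will use two consequences of (11).

**Conversion.** If $0\le x\le2^{j+1}$, then $p_j^{x/2^j}$ is within a factor $q^{4k^2g}$ of $q^{-x}$.

**Descent.** Take a state with $Z\subseteq V_{l'}$ and weight in $(2^{l'},2^{l'+1}]$, and let $l\le l'$. Applying (M1) once or twice in each of $G_{l'-1},\dots,G_l$ brings the weight $x$ into $(2^l,2^{l+1}]$. This adds $O((l'-l)s)$ to the cost, and multiplies $|Z|q^{-x}$ by a factor $\gtrsim q^{-4k^3g}$.

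For slope $s_k$, the state $(F,V_k)$ has weight $s_k-2^k\in(2^{k-1},2^k]$. For each $l<k$, descent gives a state with vertex set $Z_l\subseteq V_k$, cost $O((k-l)s)$ and weight $x_l$, where
$$2^l<x_l\le2^{l+1},\qquad|Z_l|\gtrsim q^{x_l-5k^3g}.\tag{12}$$
For another slope $s$, the same sequence of moves gives the same bounds on size and cost, with weight $x_l+(s-s_k)_+$.

### 7.3 The number $g$ is small

Put $\varepsilon=k^5(\log m)/m\le k^62^{-k}$. We claim that for large $n$,
$$g\le8\varepsilon2^i\le 8k^6.\tag{13}$$

Suppose that $g>8\varepsilon2^i$, and take the slope $s=(1+\varepsilon)s_k$. By (9), $B\ge\varepsilon s_km/2$. Also
$$\Pi_i(s)=q^{\lambda_ig}\,p_i^{\varepsilon s_k/2^i}\ge q^{4\varepsilon s_k-2\varepsilon s_k}\ge n^{1/m}.$$
So $O(\log m)$ rounds of Lemma 8 in a frame of this gain contradict (7), provided the cost is within budget.

If $2^i\ge2^k/(4k^4)$, use $G_i$ itself. The cost is $O(k^4s\log m)$.

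Otherwise put $l=i+\lceil4\log k\rceil<k$. By (12) and $g\le2^{i+1}$,
$$p_i|Z_l|\gtrsim q^{(k^4-10k^3-2)2^i}\to\infty.$$
Lemma 11(a) gives a frame in $G_i$ of cost $O(k^4s+2^k\varepsilon s)$. Amplification in this frame adds $O(2^i\log m)$.

In both cases the total cost is
$$O(k^4s\log m+2^k\varepsilon s)=O(\varepsilon s_km/C_1)\le B/3.$$
This proves (13).

### 7.4 Proof of Proposition 10

Put $r=k-\lceil10\log k\rceil$. For $r\le j<k$ we have $\lambda_j\le4k^{10}$. Since $k$ is large, (11), (12) and (13) give
$$p_j^{-1/2^j}\ge q^{1/2},\qquad\Pi_j(s_k)\ge q^{-4k^{12}g},\qquad\Pi_j(s_k)/p_j\to\infty.\tag{14}$$
For $r\le j\le k-2$ they also give $p_j|Z_{j+1}|\gtrsim q^{2^j-6k^3g}\to\infty$.

From now on the slope is $s_k$ or $(1-1/m)s_k$, so $B\ge(C_1\log k-1)s_k$. Every remaining cost is $O(s_k\log k)$, and hence at most $B/3$. With slope $s_k$, all weights are integers.

For either slope and $r\le j\le k-2$, Lemma 11(a) applied to $Z_{j+1}$ gives a frame $H_j\subseteq G_j$. It has cost $O(s\log k)$ and gain $\Pi_j(s)$. Put $H_{k-1}=G_{k-1}$. All these frames have $y<4u$.

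**Case 1: $i\ge r$.** We amplify at level $i$, then move to level $r$, where $k$ further rounds are affordable.

Take slope $s_k$. The frame $H_i$ has gain at least $q^g\to\infty$. Lemma 8 with $\lceil14\log k\rceil$ rounds gives a state of weight in $(2^i,2^{i+1}]$, surplus $\gtrsim q^{k^{14}g}$ and cost $O(s\log k)$. By conversion and descent, we obtain a state with $Z\subseteq V_r$, weight $x\in(2^r,2^{r+1}]$, and
$$|Z|\,p_r^{x/2^r}\gtrsim q^{(k^{14}-5k^3)g}.$$
In particular $p_r|Z|\to\infty$. Apply both parts of Lemma 11 at level $r$. By (14), the resulting state has, in the notation of Lemma 9,
$$\Gamma\gtrsim q^{(k^{14}-5k^3-12k^{12})g}\to\infty .$$
Lemma 9 with $h=0$ gives a state of weight $0$ and unbounded size. The extra cost is $O(k2^r)=O(s)$. This contradicts (7).

In the remaining two cases put $j=k-\lceil\log k\rceil$. Then $\lambda_j\le4k$, so $\Pi_j(s_k)\ge q^{-4k^3g}$.

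**Case 2: $i<r$ and $m\le2^{5k}$.** By (13), $g\le40\cdot2^k/(k^4m)$, and therefore $4k^3g\le s_k/(4m)$. Take slope $s=(1-1/m)s_k$. By (14),
$$\Pi_j(s)=\Pi_j(s_k)\,p_j^{-s_k/(m2^j)}\ge q^{s_k/(4m)}\ge n^{1/(4m)}.$$
So $O(\log m)=O(k)$ rounds of Lemma 8 in $H_j$ give surplus greater than $n$. The extra cost is $O(k2^j)=O(s)$. This contradicts (7).

**Case 3: $i<r$ and $m>2^{5k}$.** We use $H_j$ to reach a small weight cheaply, and then build a frame at level $i$.

Take slope $s_k$. By (13), $g\le2^{-3k}$. The initial state of $H_j$ has $\Gamma\gtrsim q^{-12k^3g}$, so $\Gamma^{2^l}\gtrsim q^{-1/10}$ for $0\le l\le k$. By (14), Lemma 9 applies.

In $H_j$ we have $y\equiv s_k\equiv-(k+1)\pmod{2^j}$, and also $(k+1)2^i<2^j$. So the choice $h=-2^i$ gives a state of weight $(k+1)2^i$ and surplus $\gtrsim q^{-1/10}$. The extra cost is $O(k2^j)=O(s)$.

Descend through $O(\log k)$ levels to a weight $x\in(2^{i+1},2^{i+2}]$. The resulting state has $Z\subseteq V_i$ and $|Z|\gtrsim q^{x-1/5}$. Hence $p_i|Z|\to\infty$.

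Lemma 11(a) now gives a frame in $G_i$ of cost $O(s\log k)$ and gain $\Pi_i(s_k)\to\infty$. Apply Lemma 9 to its initial state with $h=0$. At extra cost $O(k2^i)=O(s)$, we get a state of weight $0$ and unbounded size. This contradicts (7), and proves Proposition 10. $\square$

### 7.5 Completion of Theorem 1

Use Proposition 10 for $k\ge C_1$ and Theorem 2 for $k<C_1$. Since $s_k<2^{k+1}$, we obtain
$$t_k(m)\ge s_km-\bigl(2k+O(\log(k+1))\bigr)2^k\qquad(k\ge1,\ m\ge C_12^k).\tag{15}$$

It remains to show that $t_k(m)\ge s_km-O(k2^k)$ when $m<C_12^k$. Put $M=m-k$. If $M<2C_1$, then $s_km=O(k2^k)$ and there is nothing to prove. Otherwise choose $\ell$ with $C_12^\ell\le M<C_12^{\ell+1}$, so that $1\le\ell<k$. By (2) and (15),
$$t_k(m)\ge2^{k-\ell}\bigl(s_\ell M-O(\ell2^\ell)\bigr)=2^{k+1}M-O(\ell2^k)\ge s_km-O(k2^k).$$
Together with Section 3, this proves Theorem 1. $\square$
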